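\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\evensidemargin\oddsidemargin

\newtheorem*{THEO}{Theorem}
\newtheorem*{COR}{Corollary}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\lbd{\lambda}
\def\eps{\varepsilon}
\def\CC{{\mathbb{C}}}
\def\EE{{\mathbb{E}}}
\def\rl{{\mathbb{R}}}
\def\ii{{\rm i}}
\def\hta{{\hat \tau}}
\def\Ua{U_\a}
\def\Wa{W_\a}
\def\elaw{\stackrel{d}{=}}

\begin{document}

\title[Factorization of stable hitting times]
      {An elementary proof of Simon's factorization of stable hitting times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time needed by a spectrally positive $\a$-stable L\'evy process to hit $1$ is distributed as the time needed to hit $-1$, multiplied by an explicit independent factor. We give a short and self-contained proof of this theorem of Simon for every $\a\in(1,2)$. It rests on one partial fraction expansion and on the strong Markov property, and needs no fluctuation theory, special functions or fractional moments. The companion factorization of the first exit time follows from one more integration.
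\end{abstract}

\maketitle

\section{The factorization of the hitting time}

Fix $\a\in(1,2)$ and let $\{X_t,\, t\ge 0\}$ be the L\'evy process without negative jumps for which $X_0=0$ and
\begin{equation}
\label{normal}
\EE\left[e^{-\lbd X_t}\right]\;=\;e^{t\lbd^\a},\qquad t,\lbd\ge 0.
\end{equation}
We are concerned with the hitting times
$$\tau_x\,=\,\inf\{t\ge 0,\; X_t=x\}\quad\mbox{and}\quad \hta_x\,=\,\inf\{t\ge 0,\; X_t=-x\},\qquad x\ge 0.$$
Any expression containing the factor $e^{-\infty}$ is understood to be zero. By (\ref{normal}) the process $X$ is self-similar, so that $\tau_x\elaw x^\a\tau_1$ for $x>0$. We also recall the classical formula
\begin{equation}
\label{down}
\EE\left[e^{-\lbd^\a\hta_x}\right]\;=\;e^{-\lbd x},\qquad \lbd>0,\; x\ge 0.
\end{equation}
It comes from optional stopping. Indeed, $X$ stays above $-x$ until $\hta_x$, so the martingale $e^{-\lbd X_t-\lbd^\a t}$ is bounded up to that time and tends to zero on $\{\hta_x=\infty\}$.

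The law of $\tau_1$ is harder to reach, because $X$ can jump over a positive level. Peskir \cite{Pe} expanded its density in a series, and Simon \cite{Si} found the factorization stated below. The proof in \cite{Si} starts from Fristedt's formula for the first passage time and the overshoot, in the form given in \cite{Do}. This formula is inverted in terms of Mittag-Leffler functions, which are then studied through Hankel's representation of $1/\Gamma$. The shortest proof we know of is due to Letemplier and Simon \cite[Sections 2.3 and 2.4]{LS}. It combines the potential-theoretic formula for the hitting time of a point \cite[Theorem 43.3]{S} with Zolotarev's formula for the moments of a stable law on a half-line \cite[(2.6.20)]{Z}. This gives the fractional moments of $\tau_1$, which are then compared with those of the two factors. That method also covers stable processes with jumps of both signs, for which the moments had been computed in \cite{KKPW}.

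Our argument needs none of these results. We observe that the unknown factor is already visible in the partial fraction expansion of $1/(1-z^\a)$, where the pole accounts for the negative levels and the cut for the positive ones.

\begin{THEO}[Simon]
The function
$$f_{\Ua}(t)\;=\;\frac{-(\sin\pi\a)\,t^{1/\a}}{\pi(t^2-2t\cos\pi\a+1)},\qquad t>0,$$
is a probability density. If $\Ua$ has this density and is independent of $\hta_1$, then
$$\tau_1\;\elaw\;\Ua\times\hta_1.$$
\end{THEO}

\noindent
{\em Proof}: Let $F(w)=\a/(1-w^\a)$, with the principal branch on $\CC\setminus(-\infty,0]$, and put
$$v(s)\;=\;\a s^{\a-1}f_{\Ua}(s^\a)\;=\;-\frac{1}{\pi}\,{\rm Im}\left(\frac{\a}{1-s^\a e^{\ii\pi\a}}\right)\;>\;0,\qquad s>0.$$
Thus $F(-s+\ii 0)-F(-s-\ii 0)=-2\pi\ii\, v(s)$. As $\a<2$, the only pole of $F$ in the cut plane, edges included, is $w=1$, and it is simple with residue $-1$. Given $z>0$ with $z\neq 1$, integrate $F(w)/(w-z)$ along the boundary of the annulus $\{\eps<|w|<R\}$ slit along the negative axis. The two circles contribute $O(\eps)$ and $O(R^{-\a})$, so that in the limit the residue theorem gives
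\begin{equation}
\label{partial}
\int_0^\infty\frac{v(s)}{s+z}\,ds\;=\;\frac{\a}{1-z^\a}\;-\;\frac{1}{1-z}\cdot
\end{equation}
Multiplying by $z$ and letting $z\to\infty$, we get $\int_0^\infty v(s)\,ds=1$ by monotone convergence. Hence $f_{\Ua}$ is a probability density, $v$ is the density of $\Ua^{1/\a}$, and the function
$$h(y)\;=\;\begin{cases} e^{y} & \mbox{if $y\le 0$,}\\[1mm] \EE\big[e^{-y\Ua^{1/\a}}\big] & \mbox{if $y\ge 0$}\end{cases}$$
is bounded and continuous on $\rl$. For $z\in(0,1)$, formulas (\ref{partial}) and (\ref{normal}) yield
$$\int_\rl e^{-zy}h(y)\,dy\;=\;\frac{1}{1-z}+\int_0^\infty\frac{v(s)}{s+z}\,ds\;=\;\frac{\a}{1-z^\a}\;=\;\a\,\EE\left[\int_0^\infty e^{-t}e^{-zX_t}\,dt\right].$$
Two positive measures on $\rl$ coincide if their Laplace transforms are finite and equal on an open interval. Therefore, for every Borel function $\varphi\ge 0$,
\begin{equation}
\label{occupation}
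\int_\rl\varphi(y)h(y)\,dy\;=\;\a\,\EE\left[\int_0^\infty e^{-t}\varphi(X_t)\,dt\right].
\end{equation}

Now fix $x>0$ and consider the stopping time $\sigma=\inf\{t\ge 0,\;X_t\ge x\}$. If $\varphi$ vanishes on $(-\infty,x]$, the time integral in (\ref{occupation}) may be started at $\sigma$. The strong Markov property, together with (\ref{occupation}) for the translates of $\varphi$, then gives
$$\int_\rl\varphi(y)h(y)\,dy\;=\;\EE\left[e^{-\sigma}\!\int_\rl\varphi(X_\sigma+y)h(y)\,dy\right]\;=\;\int_\rl\varphi(y)\,\EE\left[e^{-\sigma}h(y-X_\sigma)\right]dy.$$
Consequently
\begin{equation}
\label{passage}
h(y)\;=\;\EE\left[e^{-\sigma}h(y-X_\sigma)\right]
\end{equation}
for almost every $y>x$. Both sides are continuous in $y$, the right one by dominated convergence, so (\ref{passage}) holds for every $y\ge x$.

On the other hand $\tau_x\ge\sigma$, and on $\{\sigma<\infty\}$ the difference $\tau_x-\sigma$ is the time needed by $\{X_{\sigma+t}-X_\sigma,\,t\ge 0\}$ to hit the point $x-X_\sigma\le 0$. Use the strong Markov property and (\ref{down}) with $\lbd=1$, then the definition of $h$, and then (\ref{passage}) with $y=x$:
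\begin{equation}
\label{up}
\EE\left[e^{-\tau_x}\right]\;=\;\EE\left[e^{-\sigma}e^{x-X_\sigma}\right]\;=\;\EE\left[e^{-\sigma}h(x-X_\sigma)\right]\;=\;h(x).
\end{equation}
Finally, by self-similarity, (\ref{up}), and (\ref{down}) applied conditionally on $\Ua$,
$$\EE\left[e^{-x^\a\tau_1}\right]\;=\;\EE\big[e^{-x\Ua^{1/\a}}\big]\;=\;\EE\left[e^{-x^\a\Ua\hta_1}\right],\qquad x>0.$$
The variables $\tau_1$ and $\Ua\times\hta_1$ have the same Laplace transform, and hence the same law.
\hfill$\square$

\begin{Rem}
The intermediate formulas above are known in other forms, and our contribution is the short route through them. The splitting of $\tau_x$ at the first passage time goes back at least to \cite{Do}, and a related Markovian identity is the starting point of \cite{Pe}. The last display of the proof is the closing step of \cite{Si0, Si}. Formula (\ref{occupation}) says that $u=h/\a$ is the $1$-potential density of $X$, so (\ref{up}) is the case at hand of the formula $\EE[e^{-\tau_x}]=u(x)/u(0)$ quoted in \cite{LS}. Its proof is short here because, on the negative half-line, $h$ is exactly the exponential appearing in (\ref{down}).

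The law $u(y)\,dy$ is geometric stable, and such laws are known to be mixtures of exponentials \cite{Ko}. Partial fractions are a standard tool for computing potential densities and scale functions \cite[Section 5]{KKR}. Formula (\ref{partial}) is the Laplace transform of the representation that \cite{Si} obtains from Mittag-Leffler functions, and a similar function is treated by Stieltjes inversion in \cite[Section 2.1]{Si2}.
\end{Rem}

\section{A complement on the first exit time}

Let $T_x=\inf\{t>0,\;X_t>x\}$ for $x>0$. The following counterpart of the theorem was derived in \cite[Th\'eor\`eme 3]{Si0} from the Wiener-Hopf factorization, and Section 3 of \cite{Si} is built on it. We obtain it by integrating (\ref{passage}) over $(x,\infty)$.

\begin{COR}[Simon]
One has $T_1\elaw\Wa\times\hta_1$, where $\Wa$ is independent of $\hta_1$ and has density
$$f_{\Wa}(t)\;=\;\frac{1+t^{-1/\a}}{\a}\,f_{\Ua}(t)\;=\;\frac{-(\sin\pi\a)(1+t^{1/\a})}{\pi\a(t^2-2t\cos\pi\a+1)},\qquad t>0.$$
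\end{COR}

\noindent
{\em Proof}: The only property of the stopping time $\sigma$ used for (\ref{passage}) is that $X_t\le x$ for $t<\sigma$. Hence (\ref{passage}) also holds with $T_x$ in place of $\sigma$. Moreover $X_{T_x}\ge x$ on $\{T_x<\infty\}$, and $\int_\rl h(y)\,dy=\a$ by (\ref{occupation}). It follows that
$$\int_x^\infty h(y)\,dy\;=\;\EE\left[e^{-T_x}\left(\a-e^{x-X_{T_x}}\right)\right]\;=\;\a\,\EE\left[e^{-T_x}\right]-h(x).$$
By self-similarity and the definition of $h$,
$$\EE\left[e^{-x^\a T_1}\right]\;=\;\frac{1}{\a}\left(h(x)+\int_x^\infty h(y)\,dy\right)\;=\;\int_0^\infty e^{-xt^{1/\a}}f_{\Wa}(t)\,dt.$$
The middle expression tends to $1$ as $x\to 0$, so $f_{\Wa}$ is a probability density. By (\ref{down}), the right-hand side equals $\EE[e^{-x^\a\Wa\hta_1}]$.
\hfill$\square$

\end{document}
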